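# A First-Order Transition in the Quantum Spherical p-Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free energy of the quantum spherical mixed $p$-spin glass converges, and that its limit is the replica functional of Cugliandolo, Grempel and da Silva Santos evaluated at a solution of their equations. When the lowest degree in the mixture is three or four, we prove that at every low temperature the order parameter jumps between a paramagnetic and a glassy value as the quantum parameter varies. The equilibrium state does not maximize the replica functional, and the main step is to show that it nevertheless satisfies a second order stability condition.

## 1 Introduction

The quantum spherical $p$-spin glass describes a particle moving on a high-dimensional sphere in a Gaussian random potential. Cugliandolo, Grempel and da Silva Santos [8, 9] computed its free energy by the replica method and solved the resulting equations numerically. They predicted that for $p\ge3$ quantum fluctuations change the nature of the glass transition. Near the classical limit it is of second order in the thermodynamic sense, while at low temperature it is of first order. Similar predictions were made in [3, 12, 20], and they underlie the arguments of [13] on the failure of quantum annealing.

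In this paper we prove their free energy formula for all finite mixtures. We also prove the low temperature discontinuity when the lowest degree is $3$ or $4$. This includes the pure $3$-spin model, which is the case treated in detail in [9].

We begin by discretizing imaginary time, as was done for Ising spins in [1, 17]. The result is a spherical model with vector spins. Such models were studied in [14, 21], and their free energy without convexity assumptions was found by H.-B. Chen [5]. That formula involves an arbitrary self-overlap matrix and a matrix-valued path, whereas the predicted formula involves one function of time and one scalar Parisi measure. The two agree at equilibrium but not everywhere. Subsection 1.4 explains how we get around this.

The rigorous literature on quantum mean-field glasses mostly concerns Ising spins in a transverse field. Manai and Warzel proved a Parisi formula with an operator-valued order parameter [17]. They reduced it to a classical order parameter for the self-overlap-corrected Sherrington–Kirkpatrick model [18], and they excluded replica order in the uncorrected model at large field [19]. A first-order transition was established in [16] for the quantum random energy model, which is the limit $p\to\infty$ of the $p$-spin models [15]. Our results hold at fixed $p$ and involve no expansion in $1/p$.

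### 1.1 The Model and the Classical Free Energy

Let $S_N\subset\mathbb R^N$ be the sphere of radius $\sqrt N$, with normalized uniform measure $d\sigma$ and Laplacian $\Delta$. Fix finitely many coefficients $\gamma_p>0$ with $p\ge2$, and set $\gamma_p=0$ for all other $p$. Sums over $p$ run over the degrees with $\gamma_p>0$. With i.i.d. standard Gaussian couplings, put
$$
H_{N,p}(\sigma)=N^{-\frac{p-1}2}\sum_{i_1,\dots,i_p}g_{i_1\dots i_p}\sigma(i_1)\cdots\sigma(i_p),\qquad H_N=\sum_p\gamma_pH_{N,p},\qquad \xi(x)=\sum_p\gamma_p^2x^p .
$$
Let $m_N$ be $N^{-1/2}$ times the largest injective norm of the coupling tensors. A standard net argument gives $\mathbb Em_N\le K$ and $\mathbb P(m_N>K)\le e^{-N}$, with $K$ depending only on $\xi$. Note that
$$
|H_{N,p}(x)|\le m_NN(|x|^2/N)^{p/2}.\tag{1}
$$

The quantum Hamiltonian is $\mathcal H_N=-\frac\Gamma2\Delta-H_N$, where $\Gamma>0$ measures the strength of quantum fluctuations. Let $\mathbb W$ be the Brownian loop measure of duration $\beta$ associated with $\frac\Gamma2\Delta$, of total mass $\operatorname{Tr}e^{\beta\Gamma\Delta/2}$. For $\lambda\in[0,1]$ define
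$$
F_N(\beta,\Gamma,\lambda)=\frac1N\mathbb E\log\int\exp\Big(\int_0^\beta H_N(\sigma_\tau)\,d\tau+\frac\lambda2|\bar\sigma|^2\Big)d\mathbb W,\qquad \bar\sigma=\frac1\beta\int_0^\beta\sigma_\tau\,d\tau .
$$
By the Feynman–Kac formula, $F_N(\beta,\Gamma,0)=N^{-1}\mathbb E\log\operatorname{Tr}e^{-\beta\mathcal H_N}$. The parameter $\lambda$ is the field conjugate to the order parameter.

We recall the classical theory [6, 7, 22]. For $b=(b_p)$, the limit $\mathcal P(b)=\lim N^{-1}\mathbb E\log\int\exp(\sum_pb_pH_{N,p})\,d\sigma$ is given by the Crisanti–Sommers formula
$$
\mathcal P(b)=\min_\zeta\frac12\Big[\int_0^1\sum_ppb_p^2t^{p-1}\zeta([0,t])\,dt+\int_0^{\hat t}\frac{dt}{\int_t^1\zeta([0,u])\,du}+\log(1-\hat t)\Big].
$$
Here $\zeta$ ranges over probability measures supported in some $[0,\hat t]$ with $\hat t<1$. The minimizer $\zeta_b$ is unique. The function $\mathcal P$ is convex and differentiable, and
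$$
\partial_p\mathcal P(b)=b_p\Big(1-\int t^p\,d\zeta_b\Big),\tag{2}
$$
$$
\zeta_b=\delta_0\iff\mathcal P(b)=\tfrac12|b|^2\iff\sum_pb_p^2t^p+t+\log(1-t)\le0\ \text{ on }[0,1).\tag{3}
$$

### 1.2 The Limit of the Free Energy

Put $\omega_k=2\pi k/\beta$ and $\Omega_k=\omega_k^2/\Gamma$. Consider functions
$$
C(\tau)=\sum_{k\in\mathbb Z}c_ke^{i\omega_k\tau},\qquad c_k=c_{-k}>0,\qquad\sum_kc_k=1 .
$$
Throughout, $s=c_0$ is the mean of $C$, the vector $b=b(s)$ has entries $b_p=\beta\gamma_ps^{p/2}$, and integrals in $\tau$ are over one period. The replica functional is
$$
\begin{aligned}
\Phi(C)={}&\frac{\beta\Gamma}8+\frac12\log\frac{es}{\beta\Gamma}+\frac12\sum_{k\ne0}\big[\log(\beta\Omega_kc_k)+1-\beta\Omega_kc_k\big]\\
&+\frac\beta2\int\big[\xi(C)-\xi(s)\big]d\tau+\mathcal P(b).
\end{aligned}\tag{4}
$$
We call $C$ a *solution* if, for some $z\in\mathbb R$, it satisfies the critical point equations
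$$
\frac1{\beta c_k}=\Omega_k+z-\int\xi'(C)\cos(\omega_k\tau)\,d\tau\qquad(k\neq0),\tag{5}
$$
$$
z=\frac1{\beta s}+\int\big[\xi'(C)-\xi'(s)\big]d\tau+\frac1{\beta s}\sum_ppb_p\,\partial_p\mathcal P(b).\tag{6}
$$

**Theorem 1.** *For all $\beta,\Gamma>0$ and $\lambda\in[0,1]$, the limit $F=\lim_NF_N$ exists and is convex in $\lambda$. Define the order parameter*
$$
q(\beta,\Gamma)=2\,\partial_\lambda^+F(\beta,\Gamma,0).
$$
*There is a solution $C$ with mean $q(\beta,\Gamma)$ such that $F(\beta,\Gamma,0)=\Phi(C)$.*

**Remark 1.** For the pure models, (5) and (6) are the equations of [9]. The function $C$ is the imaginary time autocorrelation and $q$ is its time average. The replica overlap does not depend on time, as predicted by Bray and Moore [4], and $\zeta_b$ is its predicted law after division by $s$. The constant $\beta\Gamma/8$ appears because we impose the spherical constraint exactly, while [9] imposes it on average.

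**Remark 2.** One cannot write $F=\sup\Phi$. Take $c_k=[\beta(\Omega_k+z)]^{-1}$ for $|k|\ge2$, with $z$ large and fixed, and divide the remaining mass equally among $c_0,c_{\pm1}$. Then $\Phi(C)$ has order $\beta^2$ as $\beta\to\infty$, whereas $F=O(\beta)$. The solution in Theorem 1 is selected by the variational problem (9) below.

### 1.3 The Low Temperature Transition

Our main result shows that at low temperature the order parameter avoids a fixed interval.

**Theorem 2.** *Suppose that the lowest degree $d$ of $\xi$ is $3$ or $4$. There are positive constants $c,K,\beta_0,\Gamma_0,\Gamma_1$, depending only on $\xi$, with the following property. For all $\beta\ge\beta_0$ and $\Gamma>0$, the number $s=q(\beta,\Gamma)$ satisfies exactly one of*
$$
\textup{(P)}\quad s\le K\beta^{-2/d}\ \text{ and }\ \zeta_{b(s)}=\delta_0,\qquad\qquad\textup{(G)}\quad s\ge c\ \text{ and }\ \int t\,d\zeta_{b(s)}\ge1-\frac K\beta .
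$$
*The glassy case* (G) *holds for $\Gamma\le\Gamma_0$, and the paramagnetic case* (P) *holds for $\Gamma>\Gamma_1$. In particular, $q(\beta,\cdot)$ is discontinuous. At some $\Gamma_c\in[\Gamma_0,\Gamma_1]$ there are two solutions, one of each type, at both of which $\Phi$ equals $F(\beta,\Gamma_c,0)$.*

**Remark 3.** The size of the jump is bounded below as $\beta\to\infty$. On the glassy side, the mass of the Parisi measure at $0$ is $O(1/\beta)$. In the classical pure models this mass tends to $1$ at the transition.

**Remark 4.** The transition is of first order in the sense that two phases coexist and a first derivative of the free energy, namely $q$, jumps. We do not prove that the latent heat is nonzero or that $\Gamma_c$ is unique. Theorem 2 remains open for $d\ge5$; only the last step, in Subsection 4.2, uses $d\le4$.

### 1.4 Outline of the Paper

In Section 2 we pass to discrete time and find a maximizing self-overlap that is invariant under time translations. To do so we couple the system weakly to harmonic oscillators and apply Hölder's inequality for traces, as in the chessboard estimates of [10]. We also use the Gaussian domination bound of [11].

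In Section 3 we show that, at this maximizer, the overlap of two replicas is independent of time. The formula of [5] makes the difference between the annealed and quenched free energies a convex function of the covariance. This identifies the free energy with $\Phi$ at the maximizer. Nearby, we prove a lower bound that is accurate to second order, and we obtain (5), (6) and a stability inequality.

In Section 4 we test this inequality against a perturbation that moves weight between the zero mode and the frequencies of order one. It rules out glassy states with small $s$. Section 5 returns to continuous time, and Appendix A bounds the discretization error.

## 2 The Discrete Time Model

Fix $\beta,\Gamma,\lambda$ and an odd integer $M\ge3$. Put $\varepsilon=\beta/M$ and $h=\varepsilon\Gamma$. Let $\mathsf t(\sigma,\sigma')$ be the Markov kernel on $S_N$ proportional to $e^{\sigma\cdot\sigma'/h}$. With $\bar\sigma=M^{-1}\sum_j\sigma_j$, define
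$$
Z_{N,M}=\int_{S_N^M}\prod_{j\in\mathbb Z_M}\mathsf t(\sigma_j,\sigma_{j+1})\exp\Big(\varepsilon\sum_jH_N(\sigma_j)+\frac\lambda2|\bar\sigma|^2\Big)d\sigma .\tag{7}
$$
The following lemma is proved in Appendix A.

**Lemma 1.** $\displaystyle\lim_{M\to\infty}\limsup_{N\to\infty}\big|F_N-N^{-1}\mathbb E\log Z_{N,M}\big|=0.$

In Sections 2–4, functions of $\tau$ live on the grid $\varepsilon\mathbb Z/\beta\mathbb Z$, the symbol $\int d\tau$ means $\varepsilon\sum_j$, and $|k|\le(M-1)/2$. We redefine
$$
\Omega_k=\frac{2(1-\cos\varepsilon\omega_k)}{\Gamma\varepsilon^2}\in\Big[\frac{4\omega_k^2}{\pi^2\Gamma},\frac{\omega_k^2}\Gamma\Big],
$$
and write $\Phi_M$ for (4) with these conventions.

### 2.1 Reduction to Vector Spins

Let $\mathbb U_N$ be the set of frames $U=(u_a)_{|a|\le(M-1)/2}$ in $\mathbb R^N$ with $u_a\cdot u_{a'}=N\delta_{aa'}$, and let $\nu$ be its uniform measure. The overlap of two frames is the matrix $r=(u_a\cdot u'_{a'}/N)$. We use the constrained formula of [5, Section 5], with identity self-overlap and no external field.

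**Theorem 3** (H.-B. Chen). *Let $\Xi(r)=\sum_p\langle\Theta_p,r^{\otimes p}\rangle$ be a finite sum, where each $\Theta_p$ is a positive semidefinite operator on $(\mathbb R^M)^{\otimes p}$. Let $X$ be a centered Gaussian field on $\mathbb U_N$ with covariance $N\Xi(r)$. Then*
$$
\Lambda(\Xi):=\lim_{N\to\infty}\Big(\frac{\Xi(I)}2-\frac1N\mathbb E\log\int e^Xd\nu\Big)=\sup_\pi\Big(\frac12\int_0^1\Xi(\pi(u))\,du-\mathcal I(\pi)\Big).
$$
*The supremum is over nondecreasing paths of symmetric matrices with $0\le\pi\le I$, and the functional $\mathcal I$ does not depend on $\Xi$.*

We need only that the limit exists and that $\Lambda$ is convex in $\Xi$.

For a family $T=(T_p)$ of tensors $T_p\in(\mathbb R^M)^{\otimes p}$, put
$$
X_T(U)=\sum_pN^{-\frac{p-1}2}\sum_{i_1,\dots,i_p}\sum_{a_1,\dots,a_p}g_{i_1\dots i_p}T_p(a_1,\dots,a_p)\,u_{a_1}(i_1)\cdots u_{a_p}(i_p).
$$
Its covariance is $N\Xi_T(r)$, where $\Xi_T(r)=\sum_p\langle T_p,r^{\otimes p}T_p\rangle$. The limiting free energy
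$$
\Psi(T)=\lim_{N\to\infty}\frac1N\mathbb E\log\int e^{X_T}d\nu=\frac{|T|^2}2-\Lambda(\Xi_T)
$$
is convex in $T$, because $X_T$ is linear in $T$.

Given a positive definite matrix $Q$ with unit diagonal, choose $x_j\in\mathbb R^M$ with $x_j\cdot x_{j'}=Q_{jj'}$, and set
$$
\sigma_j=\sum_ax_j(a)u_a,\qquad T_p(Q)=\gamma_p\,\varepsilon\sum_jx_j^{\otimes p}.\tag{8}
$$
Then $\varepsilon\sum_jH_N(\sigma_j)=X_{T(Q)}(U)$. Under the product measure on $S_N^M$, the self-overlap $R=(\sigma_j\cdot\sigma_{j'}/N)$ has density $e^{o(N)}(\det R)^{(N-M-1)/2}$. Given $R=Q$, the configuration has the form (8) with $U$ uniform. The energy is $O(m_NN)$-Lipschitz in the $x_j$. Laplace's method and Gaussian concentration therefore give
$$
F^M:=\lim_{N\to\infty}\frac1N\mathbb E\log Z_{N,M}=\max_Q\mathcal G(Q),\tag{9}
$$
$$
\mathcal G(Q)=\frac12\log\det Q+\frac1h\sum_jQ_{j,j+1}-Ma_h+\frac\lambda{2M^2}\sum_{j,j'}Q_{jj'}+\Psi(T(Q)),
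$$
where $a_h=\max_x\big(x/h+\frac12\log(1-x^2)\big)$. The same holds when $N$ times a linear function of $R$ is added to the exponent. The term $\log\det Q$ keeps the maximizers in a compact set of positive definite matrices.

The rest of this section proves the following lemma. We call a function $C$ with these properties an *equilibrium*.

**Lemma 2.** *The functional $\mathcal G$ has a maximizer $Q_{jj'}=C((j-j')\varepsilon)$ such that $C\ge0$, $C$ is nonincreasing on $[0,\beta/2]$, $1-C(\tau)\le\Gamma\tau/2$ for $\tau\ge0$, and $c_0\ge c_1\ge\dots>0$.*

### 2.2 Adding Harmonic Oscillators

For $\alpha=1,\dots,(M+1)/2$, let $G_\alpha$ be the kernel on $\mathbb Z_M$ with Fourier multiplier $(\alpha+2-2\cos(2\pi k/M))^{-1}$. Cauchy matrices are invertible, so these kernels form a basis of the even functions on $\mathbb Z_M$. Given real numbers $v_j^\alpha$, we add to the exponent in (7) the term
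$$
\frac12\sum_\alpha\sum_{j,j'}v_j^\alpha v_{j'}^\alpha G_\alpha(j-j')\,\sigma_j\cdot\sigma_{j'}=\log\mathbb E_y\exp\sum_{\alpha,j}v_j^\alpha\,y_j^\alpha\cdot\sigma_j .
$$
Here the $y^\alpha$ are independent $\mathbb R^N$-valued Gaussian chains, with density proportional to $\prod_j\exp(-\frac12|y_j-y_{j+1}|^2-\frac\alpha2|y_j|^2)$. Similarly, $e^{\lambda|\bar\sigma|^2/2}=\mathbb E_\eta e^{\sqrt\lambda\,\eta\cdot\bar\sigma}$ for a standard Gaussian vector $\eta$.

For fixed $\eta$ and fixed disorder, the partition function is a constant multiple of $\operatorname{Tr}\prod_j(S_0e^{V_j})$. The operator $S_0\ge0$ has kernel
$$
\exp\Big(-\frac{|\sigma-\sigma'|^2}{2h}-\sum_\alpha\frac{|y^\alpha-y'^\alpha|^2}2\Big),
$$
and the potential $V_j(\sigma,y)$ depends on $j$ only through $v_j=(v_j^\alpha)_\alpha$.

**Lemma 3.** *Suppose $v_j$ does not depend on $j$; the case $v=0$ is the model (7). For every realization of the disorder and every $w\in\mathbb R^N$, the Gibbs average satisfies*
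$$
\big\langle e^{w\cdot(\sigma_j-\sigma_{j+1})}\big\rangle\le e^{h|w|^2/2}.
$$

*Proof.* Condition on $\eta$. Writing the Gaussian kernel as a Fourier integral gives $S_0=B^*B$. Replacing $\sigma-\sigma'$ by $\sigma-\sigma'-hw$ in the kernel gives $B^*OB$, where $O$ is multiplication by a phase. Hence
$$
e^{-h|w|^2/2}\big\langle e^{w\cdot(\sigma_j-\sigma_{j+1})}\big\rangle=\frac{\operatorname{Tr}O(Be^VB^*)^M}{\operatorname{Tr}(Be^VB^*)^M}\le1 .\qquad\square
$$

### 2.3 Summary of the Proof

*Proof of Lemma 2.* Let $\psi(v)$ be the limiting free energy of the perturbed model. When $v_j^\alpha=\sqrt{\mu_\alpha}$ for all $j$, call it $f(\mu)$. Apply Hölder's inequality to the trace of the product of the positive operators $S_0^{1/2}e^{V_j}S_0^{1/2}$, and then to the average over $\eta$. This gives
$$
\psi(v)\le\frac1M\sum_jf\big(((v_j^\alpha)^2)_\alpha\big).\tag{10}
$$

The function $f$ is convex. Let $\mu$ be a point of differentiability with positive entries, and let $Q$ be any maximizer of the perturbed version of (9) at $\mu$. Evaluating the perturbed functional at this $Q$ gives a smooth lower bound on $\psi(v)$. This bound and (10) are both equalities at $v_j=\sqrt\mu$, so their gradients agree there:
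$$
\sum_{j'}G_\alpha(j-j')Q_{jj'}=\frac2M\,\partial_\alpha f(\mu)\qquad\text{for all }j,\alpha .
$$
Since the $G_\alpha$ span the even functions, $Q_{j,j+l}+Q_{j,j-l}=2C(l\varepsilon)$ for a function $C$ determined by $\nabla f(\mu)$. The numbers $\rho_j=Q_{j,j+l}-C(l\varepsilon)$ then satisfy $\rho_j=-\rho_{j-l}$. Iterating $M$ times and using that $M$ is odd, we get $\rho_j=0$.

Thus the maximizer is unique and translation invariant. Uniqueness makes the free energy differentiable under linear perturbations in $R$, so
$$
C(j\varepsilon)=\lim_{N\to\infty}N^{-1}\mathbb E\langle\sigma_0\cdot\sigma_j\rangle .
$$
Expand this average in the eigenbasis of $e^{V/2}S_0e^{V/2}\ge0$. For $0\le j\le M$ it is a nonnegative mixture of the functions $x^j+x^{M-j}$ with $x\in[0,1]$. These functions are nonnegative, symmetric and convex. For $x<1$ their Fourier transforms are
$$
\frac{(1-x^M)(1-x^2)}{1-2x\cos(2\pi k/M)+x^2},
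$$
which are nonincreasing in $|k|$; the case $x=1$ is constant. The same properties pass to $C$.

Expanding Lemma 3 to second order in $w$ gives $1-C(\varepsilon)\le h/2$. By convexity, $1-C(\tau)\le\Gamma\tau/2$. Finally let $\mu\to0$ through points of differentiability. Any limit point maximizes $\mathcal G$ and has all the stated properties. $\square$

## 3 The Critical Point Conditions

In this section we derive the conditions satisfied by an equilibrium. Write
$$
C^{(n)}(\tau)=\sum_{|k|\le n}c_ke^{i\omega_k\tau},\qquad Y_n=\sum_{|k|\le n}c_k .
$$

**Lemma 4.** *Let $C$ be an equilibrium.*

(a) *$F^M=\Phi_M(C)+\lambda s/2+O(Mh^2)$, where the error does not depend on $C$.*

(b) *Equations (5) and (6) hold, with $\lambda/\beta$ added to the right side of (6).*

(c) *Let $D(\tau)=\sum_kd_ke^{i\omega_k\tau}$ be real and even, with $d_0=1$ and $D(0)=0$. Then*
$$
\beta\int\big[\xi''(C)D^2-\xi''(s)\big]d\tau+\frac1{2s^2}\sum_pp(p-2)\,b_p\,\partial_p\mathcal P(b)\le\sum_k\frac{d_k^2}{c_k^2}.\tag{11}
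$$

(d) *For every $n$ and every $p$ with $\gamma_p>0$, and with $K$ depending only on $\xi$,*
$$
\int\big[(C^{(n)})^p-s^p\big]d\tau\le KY_n^{p/2}.\tag{12}
$$

Let $e\in\mathbb R^M$ be the basis vector with index $0$. Let $\mathcal W$ consist of the families $A=(A_p)$ supported on multi-indices with at least two nonzero entries. For $A\in\mathcal W$, write $(b,A)$ for the family $(b_pe^{\otimes p}+A_p)$. Since $u_0$ is uniform on $S_N$, we have $\Psi(b,0)=\mathcal P(b)$.

For a translation invariant $Q$ given by $C$, we choose in (8)
$$
x_j(0)=\sqrt s,\qquad x_j(k)=\sqrt{2c_k}\cos(\omega_kj\varepsilon),\qquad x_j(-k)=\sqrt{2c_k}\sin(\omega_kj\varepsilon)\qquad(k\ge1).
$$
Since $\sum_jx_j(a)=0$ for $a\ne0$, this gives
$$
T(Q)=(b(s),A(C)),\qquad|A(C)|^2=\beta\int\big[\xi(C)-\xi(s)\big]d\tau .\tag{13}
$$

### 3.1 Time Independence of the Overlap

In Subsections 3.1 and 3.2, constants may depend on all parameters except $N$. Put $r'=r-r_{00}ee^{\mathsf T}$. The overlap matrix $(x_j\cdot rx_{j'})$ of two configurations is constant in $j,j'$ exactly when $r'=0$. We call a field $X$ on $\mathbb U_N$ *static* if, for some $\kappa>0$, two independent samples from its Gibbs measure satisfy
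$$
\limsup_{N\to\infty}\frac1N\mathbb E\log\big\langle e^{\kappa N|r'|^2}\big\rangle_X\le0 .
$$

**Lemma 5.** *The field $X_T$ is static if $T=(b,0)$, and also if $T=(b(s),A(C))$ for an equilibrium $C$.*

*Proof.* In the first case, each $u_a$ with $a\neq0$ is uniform on the sphere in $u_0^\perp$, conditionally on $u_0$ and on the other replica. So each entry of $\sqrt Nr'$ is sub-Gaussian, and Hölder's inequality gives the claim.

In the second case, take two replicas $\sigma,\sigma'$ of the model (7). Consider the $2M^2$ increments
$$
\theta=(\sigma_j-\sigma_{j+1})\cdot\sigma'_{j'}/N\qquad\text{and}\qquad\theta=\sigma_j\cdot(\sigma'_{j'}-\sigma'_{j'+1})/N .
$$
Conditioning on one replica and applying Lemma 3 gives $\langle e^{N\theta^2/4h}\rangle\le\sqrt2$. By Hölder's inequality, $\langle\exp(\kappa_0N\sum\theta^2)\rangle\le\sqrt2$ with $\kappa_0=(8hM^2)^{-1}$.

Restrict both replicas to self-overlaps within $\delta$ of $Q$, and represent them by frames as in Subsection 2.1. Replacing their self-overlaps by $Q$ changes the exponent by $O(\delta)(1+m_N)N$. At $Q$ the increments are linear in $r$ and all vanish only if $r'=0$, so $\kappa_0\sum\theta^2\ge\kappa|r'|^2$ for some $\kappa>0$. Taking logarithms and expectations,
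$$
2\mathcal G(Q)-O(\delta)+\limsup_N\frac1N\mathbb E\log\big\langle e^{\kappa N|r'|^2}\big\rangle_{X_T}\le2F^M .
$$
Since $\mathcal G(Q)=F^M$, the claim follows as $\delta\to0$. $\square$

Suppose that $X$ is static and $X'$ is another field. Let $\mathrm{KL}=\langle X'\rangle_{X+X'}-\log\langle e^{X'}\rangle_X$ be the relative entropy of the perturbed Gibbs measure. The entropy inequality gives
$$
\limsup_N\mathbb E\langle|r'|^2\rangle_{X+X'}\le\frac2\kappa\limsup_N\frac{\mathbb E\,\mathrm{KL}}N .\tag{14}
$$
We will use two bounds, the second of which follows from Jensen's inequality:
$$
\mathrm{KL}\le2\sup|X'|,\qquad\mathrm{KL}\le\log\!\int\! e^{X+2X'}d\nu-2\log\!\int\! e^{X+X'}d\nu+\log\!\int\! e^Xd\nu .\tag{15}
$$

### 3.2 Reduction to the Classical Free Energy

**Lemma 6.** *For all $b$ and $A\in\mathcal W$ we have $\Psi(b,A)\le\mathcal P(b)+\frac12|A|^2$. If $X_{(b,A)}$ is static, then equality holds. In that case, for $A'\in\mathcal W$ and $|b'-b|+|A'-A|\le t$,*
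$$
\Psi(b',A')=\Psi(b',A)+\tfrac12\big(|A'|^2-|A|^2\big)+o(t^2),\tag{16}
$$
$$
\Psi(b',A')\ge\mathcal P(b)+\nabla\mathcal P(b)\cdot(b'-b)+\tfrac12|A'|^2+o(t^2).\tag{17}
$$

*Proof.* If $B\in\mathcal W$, every term in $\langle B_p,r^{\otimes p}T_p\rangle$ contains two entries of $r'$. Therefore
$$
|\langle B_p,r^{\otimes p}T_p\rangle|+|\langle T_p,r^{\otimes p}B_p\rangle|\le K|B||T||r'|^2 .\tag{18}
$$
Let $\Lambda_N$ be the expression whose limit defines $\Lambda$. Along a smooth family of covariances, Gaussian integration by parts gives $\frac d{du}\Lambda_N(\Xi^u)=\frac12\mathbb E\langle\partial_u\Xi^u(r)\rangle_u$.

First take $\Xi^u=(1-u)\Xi_{(b,0)}+u\,\Xi_{(b,A)}$. It is realized by $\sqrt{1-u}\,X_{(b,0)}+\sqrt u\,\tilde X_{(b,A)}$, where $\tilde X$ uses independent couplings. By (18), the derivative is $O(\mathbb E\langle|r'|^2\rangle_u)$. The field at $u=0$ is static, so (14) and the first bound in (15) give
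$$
\Lambda(\Xi^u)-\Lambda(\Xi^0)=O(u^{3/2}).
$$
By Theorem 3, $u\mapsto\Lambda(\Xi^u)$ is convex. Its right derivative at $0$ vanishes, so $\Lambda(\Xi^1)\ge\Lambda(\Xi^0)$. This is the stated upper bound. If $X_{(b,A)}$ is static, the same argument at $u=1$ gives the opposite inequality.

Next put $T=(b,A)$ and $T_u=(b',A+u(A'-A))$. By (18),
$$
\tfrac d{du}\Lambda_N(\Xi_{T_u})=O(t)\,\mathbb E\langle|r'|^2\rangle_{X_{T_u}}.
$$
With $W=T_u-T$, (14) and the second bound in (15) give
$$
\limsup_N\mathbb E\langle|r'|^2\rangle_{X_{T_u}}\le\frac2\kappa\big[\Psi(T+2W)-2\Psi(T+W)+\Psi(T)\big].
$$
The right side is $o(t)$. Indeed, a finite convex function on a finite-dimensional space equals its value at $T$ plus its positively homogeneous directional derivative, up to $o(|W|)$. Integrating over $u$ proves (16).

Finally, $b'\mapsto\Psi(b',A)-\frac12|A|^2$ is convex, lies below the differentiable function $\mathcal P$, and touches it at $b$. So it lies above the tangent plane of $\mathcal P$ at $b$. With (16), this proves (17). $\square$

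### 3.3 Summary of the Proof

*Proof of Lemma 4.* For a translation invariant $Q$, the eigenvalues are $Mc_k$, and
$$
\frac1h\sum_jQ_{j,j+1}=\frac Mh-\frac\beta2\sum_k\Omega_kc_k .
$$
We also have
$$
\prod_{k\ne0}\beta\Omega_k=M^2(M/h)^{M-1},\qquad a_h=\frac1h-\frac12+\frac12\log h-\frac h8+O(h^2).
$$
Substituting these identities and (13) into $\mathcal G$ gives
$$
\mathcal G(Q)=\Phi_M(C)+\frac{\lambda s}2+\Big[\Psi(b,A)-\mathcal P(b)-\frac{|A|^2}2\Big]+O(Mh^2),\tag{19}
$$
where the last term is independent of $C$. At an equilibrium the bracket vanishes, by Lemmas 5 and 6. This proves (a).

Now replace $C$ by $C+tD$, where $D$ is real and even and $D(0)=0$. This is admissible for small $t$ of either sign. Let $\phi(t)$ be the value of $\Phi_M+\lambda s/2$ at $C+tD$, with $\mathcal P$ replaced by its tangent plane at $b(s)$. By (17), (19) and maximality,
$$
\phi(t)\le\phi(0)+o(t^2).
$$
The function $\phi$ is smooth, so $\phi'(0)=0$ and $\phi''(0)\le0$. The first condition gives (b), with $\beta z/2$ the Lagrange multiplier for $\sum_kc_k=1$. The second gives (c), because $b_p''(s)=p(p-2)b_p/4s^2$.

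For (d), let $x_j^{(n)}$ be $x_j$ with the coordinates $|a|>n$ set to zero, so that $|x_j^{(n)}|^2=Y_n$. Let $B\in\mathcal W$ have the single component
$$
B_p=\varepsilon\sum_j\big(x_j^{(n)}\big)^{\otimes p}-\beta s^{p/2}e^{\otimes p}.
$$
By (16), the derivative of $\Psi$ at $(b,A)$ in the direction $B$ is
$$
\langle A,B\rangle=\gamma_p\beta\int\big[(C^{(n)})^p-s^p\big]d\tau .
$$
On the other hand, (1) gives $\sup|X_B|\le2\beta m_NNY_n^{p/2}$. So this derivative is at most $K\beta Y_n^{p/2}$. $\square$

## 4 Estimates at Low Temperature

In this section the lowest degree $d$ of $\xi$ is at least $3$. The constants $c,K,\beta_0,\Gamma_0,\Gamma_1$ depend only on $\xi$, and $c,K$ may change from line to line. We assume that $\beta\ge\beta_0$, that $\lambda\in[0,1]$, and that $M$ is large enough in terms of $\beta$ and $\Gamma$. Our goal is the discrete form of Theorem 2.

**Lemma 7.** *Let $d\in\{3,4\}$. The mean $s$ of every equilibrium satisfies* (P) *or* (G). *It satisfies* (G) *if $\Gamma\le\Gamma_0$, and* (P) *if $\Gamma>\Gamma_1$.*

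We first record some facts about the classical model. Put $J(b)=b\cdot\nabla\mathcal P(b)$. By (1), $\mathcal P$ is $K$-Lipschitz, so
$$
J(b)\le K|b|,\qquad\text{where }|b|^2=\beta^2\xi(s).\tag{20}
$$
On $[0,1]$ we have $t^3\le t^2/2+t^3/3+t^4/4$. So (3) shows that $\zeta_b=\delta_0$ whenever $|b|\le1$. By (2), the derivative of $\mathcal P$ along a ray equals $1$ at distance $1$ from the origin. Convexity then gives
$$
\zeta_b\ne\delta_0\quad\Longrightarrow\quad|b|>1\ \text{ and }\ J(b)\ge|b| .\tag{21}
$$

### 4.1 Bounds Uniform in the Temperature

**Lemma 8.** *Every equilibrium has the following properties.*

(a) $\int[\xi'(C)-\xi'(s)]\,d\tau\le K$.

(b) *If $s\ge1/\beta$, then $\Gamma\le\Gamma_1$ and $1/c_k\le\beta(\Omega_k+K)$ for all $k$.*

(c) *If $\Gamma\le\Gamma_0$, then $s\ge1/2$.*

*Proof.* (a) Fix $p$ with $\gamma_p>0$. The left side of (12) equals $\beta\sum c_{k_1}\cdots c_{k_p}$, summed over the nonzero tuples with $|k_i|\le n$ and $\sum k_i\equiv0\pmod M$. Keep only the tuples with
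$$
k_1=-l,\qquad0\le k_3,\dots,k_p\le\frac l{p-2},\qquad k_2=l-\sum_{i\ge3}k_i,\qquad1\le l\le n .
$$
Since $c_k$ is nonincreasing in $|k|$, we have $c_{k_2}\ge c_l$ and $\sum_{0\le k\le l/(p-2)}c_k\ge Y_l/(2p-4)$. Hence
$$
\beta\sum_{l=1}^nc_l^2Y_l^{p-2}\le KY_n^{p/2}.
$$
Group the indices $l$ according to the condition $2^{-i-1}<Y_l\le2^{-i}$, and apply this bound with $n$ the largest index in each group. As $p\ge3$,
$$
\beta\sum_{l\ge1}c_l^2Y_l^{p-3}\le K\sum_{i\ge0}2^{i+1}2^{-ip/2}\le K .
$$

Similarly, $\int(C^{p-1}-s^{p-1})\,d\tau$ is $\beta$ times a sum over nonzero $(p-1)$-tuples with total $0$ modulo $M$. Let $l\ge1$ be the second largest modulus in such a tuple. The entry of largest modulus is determined by the others, and its coefficient is at most $c_l$. Therefore
$$
\int(C^{p-1}-s^{p-1})\,d\tau\le K\beta\sum_{l\ge1}c_l^2Y_l^{p-3}\le K .
$$
Summing over $p$ proves (a).

(b) By (2) and (20),
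$$
0\le\frac1{\beta s}\sum_ppb_p\,\partial_p\mathcal P(b)\le Ks^{d/2-1}.\tag{22}
$$
So if $s\ge1/\beta$, Lemma 4(b) and part (a) give $z\le K$. The Fourier coefficients of $\xi'(C)$ are nonnegative, and (5) yields the bound on $1/c_k$.

At least $\beta\sqrt\Gamma/2\pi$ modes satisfy $|\omega_k|\le\sqrt\Gamma$, and each of them has $c_k\ge1/(K\beta)$. Since $\sum_kc_k=1$, this bounds $\Gamma$.

(c) Take $n=(M-1)/2$ and $p=d$ in (12). Since $C\ge0$ has mean $s$,
$$
\int(C-s)_+^d\,d\tau\le\int\big[C^d-s^d-ds^{d-1}(C-s)\big]d\tau\le K .
$$
By monotonicity, $C(\tau)\le s+K\tau^{-1/d}$ for $0<\tau\le\beta/2$. Lemma 2 then gives
$$
1-s\le\Gamma\tau/2+K\tau^{-1/d}.
$$
Choose a grid point $\tau$ in a fixed interval $[\tau_0,\tau_0+1]$ on which the last term is at most $1/4$. Then take $\Gamma_0=1/(2\tau_0+2)$ and $\beta_0\ge2\tau_0+2$. $\square$

### 4.2 Instability of Weak Glassy Order

**Lemma 9.** *Let $d\in\{3,4\}$ and $\Gamma\ge\Gamma_0$. If an equilibrium has $\zeta_b\ne\delta_0$, then $s\ge c$.*

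*Proof.* By (21), $\beta^2\xi(s)>1$. Hence
$$
s\ge c\beta^{-2/d}\ge1/\beta ,\tag{23}
$$
and Lemma 8(b) applies. We use (11) with
$$
D=1-\chi,\qquad\chi(\tau)=\frac1{2n}\sum_{1\le|k|\le n}e^{i\omega_k\tau},\qquad n=\lceil\beta\rceil .
$$
These modes have $\Omega_k\le K$, so $1/c_k\le K\beta$. The right side of (11) is therefore at most $s^{-2}+K\beta$.

On the left side, $\xi''(C)\ge0$ and $D^2\ge1-2\chi$. The Fourier coefficients of $\xi''(C)$ are nonnegative and sum to $\xi''(1)$, so
$$
\int\xi''(C)\chi\,d\tau\le\frac{\beta\,\xi''(1)}{2n}\le K .
$$
Also $p(p-2)\ge3$, so (21) shows that the second term in (11) is at least $3|b|/2s^2$. Because $|b|>1$, we have $\frac32|b|-1\ge\frac12|b|$. Dividing (11) by $\beta$, we obtain
$$
\int\big[\xi''(C)-\xi''(s)\big]d\tau+\frac{\sqrt{\xi(s)}}{2s^2}\le K .\tag{24}
$$
The integral is nonnegative by Jensen's inequality.

*The case $d=3$.* Here (24) gives $\gamma_3s^{-1/2}\le2K$, which is the claim.

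*The case $d=4$.* The function $\xi''(x)-12\gamma_4^2x^2$ is convex on $[0,1]$. So (24) gives
$$
\int(C-s)^2\,d\tau=\beta\sum_{k\ne0}c_k^2\le K .\tag{25}
$$
By monotonicity, $C(\tau)\le s+K|\tau|^{-1/2}$ for $0<|\tau|\le\beta/2$. We show that (25) is incompatible with small $s$.

Eliminate $z$ between the two equations of Lemma 4(b). By (22) and (23), the terms $1/\beta s$, $\lambda/\beta$ and the term in (22) are all at most $Ks$. Thus, for $k\neq 0$,
$$
\frac1{\beta c_k}\le\Omega_k+Ks+\int\big[\xi'(C)-\xi'(s)\big](1-\cos\omega_k\tau)\,d\tau .
$$
Since $\xi'''(x)\le Kx$ on $[0,1]$,
$$
\xi'(C)-\xi'(s)\le\xi''(s)(C-s)+K(C+s)(C-s)^2 .
$$
The linear term contributes $-\xi''(s)\beta c_k\le0$ to the integral. By (25), the remainder contributes at most
$$
K\sup_{\tau>0}\,(s+\tau^{-1/2})\min(1,\omega_k^2\tau^2)\le K\big(s+\sqrt{|\omega_k|}\big).
$$
Hence $\beta c_k\ge c/(s+\sqrt{\omega_k})$ for $0<\omega_k\le1$. Inserting this into (25),
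$$
K\ge\frac c\beta\sum_{0<\omega_k\le1}\frac1{s^2+\omega_k}\ge c\log\frac1{s^2+2\pi/\beta}.
$$
By (23), $1/\beta\le Ks^2$, so $s$ is bounded below. $\square$

### 4.3 Summary of the Proof

*Proof of Lemma 7.* If $\zeta_b=\delta_0$, then $|b|^2=J(b)\le K|b|$. So $\beta\gamma_ds^{d/2}\le K$, which is (P).

If $\zeta_b\neq\delta_0$, then $s\ge c$ by Lemma 8(c) or Lemma 9. In this case $b_d\ge c\beta$, and (2) and (20) give
$$
1-\int t\,d\zeta_b\le1-\int t^d\,d\zeta_b\le\frac{K|b|}{b_d^2}\le\frac K\beta .
$$
This is (G). The two cases are exclusive once $\beta_0$ is large.

For $\Gamma\le\Gamma_0$ we have $s\ge1/2$, so (G) holds. For $\Gamma>\Gamma_1$, Lemma 8(b) gives $s<1/\beta$, so (P) holds. $\square$

## 5 The Continuous Time Limit

*Proof of Theorem 1.* By Lemma 1 and (9), $F_N$ converges to $F=\lim_MF^M$. This limit is convex and Lipschitz in $\lambda$.

For an equilibrium with parameters $(M,\lambda)$, the number $s/2$ is a subgradient of $F^M$ at $\lambda$. For fixed $\lambda\in(0,1)$, its limit points as $M\to\infty$ are subgradients of $F$. These tend to $q/2$ as $\lambda\downarrow0$. We may therefore choose $\lambda_i\downarrow0$, $M_i\to\infty$ and equilibria $C_i$ such that
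$$
s_i\to q,\qquad F^{M_i}(\lambda_i)\to F(\beta,\Gamma,0).
$$

For the rest of the proof, constants may depend on $\beta$ and $\Gamma$. The bound $C_i\ge(1-\Gamma\tau/2)_+$ keeps $s_i$ away from $0$. By Lemma 4(b), the multipliers $z_i$ are then bounded, and
$$
\frac1{\beta c_k}=\Omega_k+O(1)
$$
uniformly in $i$ and $k\neq0$. Consequently each $c_k$ stays away from $0$, we have $c_k=O(k^{-2})$, and the $k$th term of the series in (4) is $O(k^{-4})$, all uniformly in $i$.

Along a subsequence, $z_i$ and all the Fourier coefficients converge, and the Fourier series converge uniformly to a function $C$. Since $\nabla\mathcal P$ is continuous, we can pass to the limit in Lemma 4(a) and (b). Thus $C$ is a solution with mean $q$, and $\Phi(C)=F(\beta,\Gamma,0)$. $\square$

*Proof of Theorem 2.* By (2) and (3), the set of $s$ with $\zeta_{b(s)}=\delta_0$ is closed, and so is the set where $s\ge c$. The remaining bounds in (P) and (G) follow from these two conditions as in Subsection 4.3. Hence Lemma 7 passes from $s_i$ to $q$.

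Let $\Gamma_c\in[\Gamma_0,\Gamma_1]$ be the supremum of the $\Gamma$ for which (G) holds. There are two sequences converging to $\Gamma_c$, one along which (G) holds and one along which (P) holds. The bounds in the preceding proof are locally uniform in $\Gamma$. So along each sequence, the solutions given by Theorem 1 converge subsequentially to a solution at $\Gamma_c$ of the same type, and the values of $\Phi$ converge as well. The function $F(\beta,\cdot,0)$ is convex, hence continuous. Both limiting values therefore equal $F(\beta,\Gamma_c,0)$. $\square$

## Appendix A: The Discretization Error

We prove Lemma 1. Constants may depend on $\xi,\beta,\Gamma$. We work on the event $m_N\le K$, whose complement contributes $o(1)$ to each free energy. Let $Z^\circ$ be the partition function (7) with $\mathsf t$ replaced by the kernel of $e^{h\Delta/2}$. On our event, $Z^\circ$, $Z_{N,M}$ and the continuous time partition function are all at least $e^{-KN}$.

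The eigenvalues of $-\Delta$ are $\ell(\ell+N-2)/N$, with multiplicities at most $2^{\ell+N}$. In particular, for fixed $t>0$, the heat kernel at time $t$ is at most $e^{K_tN}$.

### A.1 Sampling the Brownian Loop

We can write $Z^\circ$ as a $\mathbb W$-integral, with $\sigma_\tau$ replaced by its value $\sigma_{[\tau]}$ at the preceding grid point. This changes the exponent by at most $K\sqrt{N\mathcal E}$, where
$$
\mathcal E=\int_0^\beta|\sigma_\tau-\sigma_{[\tau]}|^2\,d\tau .
$$
Both exponents are bounded by $KN$. So it suffices to show that, for all $\delta,L>0$, we have $\mathbb W(\mathcal E>\delta N)\le e^{-LN}$ when $M$ is large.

For Brownian motion and $t\le\varepsilon$, the increment $\sigma_t-\sigma_0$ is the sum of a drift of norm at most $h\sqrt N/2$ and a martingale $\mathsf M_t$ with $\mathbb Ee^{w\cdot\mathsf M_t}\le e^{h|w|^2/2}$. Averaging over a Gaussian $w$ gives $\mathbb Ee^{|\mathsf M_t|^2/4h}\le2^{N/2}$. For $h\le1$, Jensen's inequality then gives, from every starting point,
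$$
\mathbb E\exp\Big(\frac1{8h\varepsilon}\int_0^\varepsilon|\sigma_t-\sigma_0|^2\,dt\Big)\le e^N .
$$

Cover the time circle by two arcs of $(M+1)/2$ grid intervals each. Their lengths are at most $2\beta/3$. On each arc, $\mathbb W$ has density at most $e^{KN}$ with respect to stationary Brownian motion. The Markov property and Chebyshev's inequality give
$$
\mathbb W(\mathcal E>\delta N)\le2\exp\Big(KN+MN-\frac{\delta M^2N}{16\,\Gamma\beta^2}\Big),
$$
as required.

### A.2 Comparison of the Kernels

Both $Z_{N,M}$ and $Z^\circ$ have the form
$$
\mathbb E_\eta\operatorname{Tr}\big(e^{\varepsilon V/2}Se^{\varepsilon V/2}\big)^M,\qquad V(\sigma)=H_N(\sigma)+\frac{\sqrt\lambda}\beta\,\eta\cdot\sigma ,
$$
where $S$ is the operator with kernel $\mathsf t$, or $S^\circ=e^{h\Delta/2}$, respectively. Put $\nu_0=N/2-1$. On spherical harmonics of degree $\ell$, their eigenvalues are
$$
t_\ell=\frac{I_{\nu_0+\ell}(N/h)}{I_{\nu_0}(N/h)},\qquad t_\ell^\circ=\exp\Big(-\sum_{i=1}^\ell\frac{h(\nu_0+i-\frac12)}N\Big).
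$$
Amos's bounds [2] for modified Bessel functions state that, for $\mu\ge1$,
$$
\operatorname{arsinh}\frac{\mu-1}x\le-\log\frac{I_\mu(x)}{I_{\mu-1}(x)}\le\operatorname{arsinh}\frac\mu x .
$$
Fix a large $L$, and take $M$ so large that $hL\le1$. For large $N$, these bounds give
$$
|\log t_\ell-\log t_\ell^\circ|\le K_Lh^3N+1\quad(\ell\le LN),\qquad t_\ell,\,t_\ell^\circ\le e^{-hL\ell/8}\quad(\ell>LN).
$$

Let $\Pi$ be the projection onto the degrees $\ell>LN$. Since $Mh=\beta\Gamma$, the second bound gives $\operatorname{Tr}(S\Pi)^M\le e^{-LN}$ for large $L$. The first gives $S\le e^{K_Lh^3N+1}S^\circ+S\Pi$. Conjugate by $e^{\varepsilon V/2}$ and apply the triangle inequality for the Schatten norm of order $M$. Using $\mathbb E_\eta e^{\beta\|V\|_\infty}\le e^{KN}$, we get
$$
Z_{N,M}\le2^M\Big(e^{M(K_Lh^3N+1)}Z^\circ+e^{(K-L)N}\Big).
$$
The same inequality holds with $Z_{N,M}$ and $Z^\circ$ exchanged. For large $L$ the last term is negligible, and $Mh^3\to0$ as $M\to\infty$. Together with Subsection A.1, this proves Lemma 1. $\square$
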